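# The space-like energy-momentum spectrum of the Dirac-Maxwell field

Claude

*Autonomous unpublished manuscript*

**Abstract**

Solomon argued that the Dirac-Maxwell Hamiltonian in the Coulomb gauge has states with space-like energy-momentum, provided that a state with a suitable current exists. Here the space-like spectrum is determined quantitatively and without this assumption. In a periodic box with a fermion momentum cutoff there are infinitely many space-like eigenstates at every nonzero charge. The minimum of $\hat H-v\cdot\hat P$ is found to leading order in the cutoff, with its exact constant, for every velocity $|v|<1$. For a large cutoff, either a ground state carries momentum or every nonzero momentum has a space-like eigenstate. Without a cutoff, every 4-vector is an expectation value of the normal ordered energy-momentum. At weak coupling, space-like eigenstates survive any photon mass counterterm that is a fixed proper fraction of an explicit threshold.

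## 1. Introduction

Consider a field theory whose energy and momentum operators have a common orthonormal basis,

$$\hat H|\varphi_n\rangle=E_n|\varphi_n\rangle,\qquad \hat P|\varphi_n\rangle=P_n|\varphi_n\rangle, \tag{1}$$

and let $E_0$ be the lowest energy. The spectrum condition of relativistic field theory is

$$E_n-E_0\ge |P_n|\quad\text{for all } n. \tag{2}$$

A state that violates (2) is called space-like. Two quantities will measure the violation. The first is

$$F(v)=\inf_n\,(E_n-v\cdot P_n),\qquad |v|<1. \tag{3}$$

The planes $E-v\cdot P=F(v)$ are supporting planes of the spectrum and of the set of all expectation values. The second is the critical speed

$$c_*=\inf_{P_n\ne0}\frac{E_n-E_0}{|P_n|}. \tag{4}$$

Condition (2) is equivalent to $c_*\ge1$.

Solomon [1] argued that (2) fails for the Dirac-Maxwell field. He added a large coherent light wave to a state that was assumed to carry a suitable current. His later papers [2,3] reach the same conclusion, and [3] does so by means of $\hat H-\hat P_1$. He also argued for negative energies in other gauges [4]. These arguments are formal, and they do not locate the spectrum.

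The closest rigorous results are those of Lieb, Siedentop and Solovej [5], Griesemer and Tix [6], and Lieb and Loss [7]. They show that electrons defined by the free Dirac operator are unstable in their own magnetic field, because parallel currents attract. That mechanism, and the absence of a lower bound when there is no cutoff, are due to them. Their instability theorems are variational upper bounds on the energy and do not treat the total momentum. Ground states have been constructed for cutoff models without translation invariance [8]. Zin and Veitia [9] recently obtained extensive energy bounds for a lattice model with gauge covariant hopping.

The present paper gives matching upper and lower bounds on $F(v)$, results on individual momentum sectors, and the threshold for a counterterm. To my knowledge these are new. Units are such that $\hbar$ and the speed of light equal 1. Lorentz invariance is never assumed.

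## 2. Energy-momentum of the Dirac-Maxwell system

The fields are periodic on a cube of side $L$ and volume $V$. Momenta lie in $\kappa\mathbb Z^3$, where $\kappa=2\pi/L$. The charge is $e>0$, the mass is $m\ge0$, and $\varepsilon(p)=\sqrt{p^2+m^2}$.

To make the Hamiltonian of [1] an operator, keep in the Dirac field $\hat\psi$ only the momenta in $S=\{p:|p|\le\Lambda\}$, where $\Lambda\ge\max(\kappa,m)$. Let $N$ be the number of points in $S$, and let $\Pi$ project onto the corresponding $4N$ one-particle states. We work in the neutral sector, where $2N$ of these states are filled. For a one-particle operator $h$ write $d\Gamma(h)=\int\hat\psi^\dagger h\hat\psi\,dx$. This depends only on $\Pi h\Pi$. Then

$$\hat H=\hat H_D+\hat H_I+\hat H_C+\hat H_{EM}, \tag{5}$$

where

$$\hat H_D=d\Gamma(D)+2\sum_{p\in S}\varepsilon(p),\qquad D=-i\alpha\cdot\nabla+\beta m, \tag{6}$$

$$\hat H_I=-e\,d\Gamma(\alpha\cdot\hat A),\qquad \hat H_C=\frac{e^2}{2V}\sum_{k\ne0}\frac{\hat\rho_k^\dagger\hat\rho_k}{k^2},\qquad \hat\rho_k=d\Gamma(\mathrm e^{-ik\cdot x}), \tag{7}$$

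$$\hat H_{EM}=\sum_{k\ne0,\lambda}|k|\,\hat a_{k\lambda}^\dagger\hat a_{k\lambda}. \tag{8}$$

Only wave vectors in $K=\{k:0<|k|\le2\Lambda\}$ contribute to (7). We may therefore take

$$\hat A(x)=\frac1{\sqrt V}\sum_{k\in K,\lambda}\xi_{k\lambda}\,\mathrm e^{ik\cdot x}\hat A_{k\lambda},\qquad \hat A_{k\lambda}=\frac{\hat a_{k\lambda}+\hat a^\dagger_{-k\lambda}}{\sqrt{2|k|}}. \tag{9}$$

Here $\xi_{k\lambda}=\xi_{-k\lambda}$, $\lambda=1,2$, are real orthonormal vectors perpendicular to $k$. Write $\|\hat A\|^2=\int\hat A^2dx=\sum\hat A_{k\lambda}^\dagger\hat A_{k\lambda}$. The momentum is

$$\hat P=\hat P_D+\hat P_{EM}=d\Gamma(-i\nabla)+\sum_{k\ne0,\lambda}k\,\hat a_{k\lambda}^\dagger\hat a_{k\lambda}. \tag{10}$$

Let $E(P)$ denote the lowest energy at total momentum $P$. Define

$$W=\frac{2e^2N^2}{\kappa^2V},\qquad \eta=\frac\kappa\Lambda+\frac{\kappa^2}{e^2\Lambda^2},\qquad \sigma(v)=\min_{\ell\in\mathbb Z^3\setminus\{0\}}\left(\ell^2-(v\cdot\ell)^2\right). \tag{11}$$

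Note that $1-v^2\le\sigma(v)\le1$. If $\Lambda L\to\infty$ at fixed $e$, then $\eta\to0$ and $W\sim e^2\Lambda^6L^5/(72\pi^6)$. The letters $C$ and $c$ denote positive numerical constants, independent of all parameters, which may change from line to line.

**Theorem 1.**

(a) For all values of the parameters there is a sequence of eigenstates with $E_n-|P_n|\to-\infty$. All but finitely many of them are space-like, whatever constant is chosen as the zero of energy.

(b) For every $|v|<1$,

$$F(v)=-\frac{W}{\sigma(v)}\,(1+R),\qquad |R|\le\frac{C\eta}{\sqrt{1-v^2}}. \tag{12}$$

(c) Fix $0<u<1$ and put $v=(0,0,u)$. As $\eta\to0$, the eigenstates that attain $F(v)$ satisfy

$$\frac{E_n-E_0}{W}\to\frac{u^2(1+u^2)}{(1-u^2)^2},\qquad \frac{P_n}{W}\to\left(0,0,\frac{2u}{(1-u^2)^2}\right). \tag{13}$$

The limiting ratio of energy to momentum in (13) is $u(1+u^2)/2$, which takes every value between 0 and 1. At $v=0$, (12) gives $E_0\sim-W$, whereas the free vacuum has nonnegative expected energy. Thus no boost is needed to get below the free vacuum.

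**Theorem 2.** There is a numerical constant $\eta_0>0$ such that, for $\eta\le\eta_0$,

$$c_*\le(3+C\sqrt\eta)\,\frac\kappa W\le\frac{C}{e^2(\Lambda L)^6}. \tag{14}$$

Moreover, either some ground state has nonzero momentum, and so is itself space-like, or

$$E(P)-E_0<|P|\quad\text{for every } P\in\kappa\mathbb Z^3\setminus\{0\}. \tag{15}$$

The next result has no cutoff. Let $\mathcal D$ consist of the neutral vectors of the full Fock space that have finite photon energy and involve only finitely many electron and positron modes. The normal ordered Hamiltonian is a well defined Hermitian form on $\mathcal D$.

**Theorem 3.** For all $e>0$, $m\ge0$ and $L$, every $(E,P)\in\mathbb R^4$ is the expectation value of $(:\!\hat H\!:,\hat P)$ in some unit vector of $\mathcal D$.

Finally, restore the cutoff and add a photon mass counterterm,

$$\hat H_\nu=\hat H+\tfrac12\nu e^2\|\hat A\|^2. \tag{16}$$

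Let $E_0(\nu)$ and $c_*(\nu)$ refer to this operator. For $b\in\mathbb R^3$ define

$$G(b)=2\int_{|p|\le\Lambda}\frac{d^3p}{(2\pi)^3}\,[\varepsilon(p+b)-\varepsilon(p)], \tag{17}$$

and put

$$\nu_c=\frac{\Lambda^3}{3\pi^2\sqrt{\Lambda^2+m^2}},\qquad U(\nu)=\min_b\left[\tfrac12\nu b^2-G(b)\right]. \tag{18}$$

**Theorem 4.** Fix $\Lambda$, $m\le\Lambda$, $0<e\le1$ and $0<\nu\le2\nu_c$. Limits refer to $L\to\infty$, and $\langle\cdot\rangle$ refers to any ground state of $\hat H_\nu$.

(a) $U(\nu)<0$ for $\nu<\nu_c$, and $U(\nu)=0$ for $\nu\ge\nu_c$. Furthermore,

$$U(\nu)-Ce\Lambda^4\le\liminf\frac{E_0(\nu)}V\le\limsup\frac{E_0(\nu)}V\le U(\nu)+Ce^2\Lambda^4. \tag{19}$$

(b) There is a numerical constant $C_1$ such that, if $\nu=(1-\tau)\nu_c$ with $C_1\sqrt e\le\tau<1$, then

$$\liminf\frac{e^2\langle\|\hat A\|^2\rangle}{V}\ge c\tau\Lambda^2,\qquad \limsup c_*(\nu)\le\frac{Ce^2}{\tau}<1. \tag{20}$$

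(c) If $\nu=(1+\tau)\nu_c$ with $0<\tau\le1$, then

$$\limsup\frac{e^2\langle\|\hat A\|^2\rangle}{V}\le\frac{Ce\Lambda^2}{\tau}. \tag{21}$$

## 3. Mathematical details

**The spectrum.** The fermion space is finite dimensional. For $|v|<1$, the operator $\hat H_{EM}-v\cdot\hat P_{EM}\ge(1-|v|)\hat H_{EM}$ has compact resolvent. The interaction $\hat H_I$ is linear in finitely many photon operators, so it has relative bound zero. Hence $\hat H-v\cdot\hat P$ is self-adjoint and bounded below, with compact resolvent. It commutes with $\hat P$. The basis (1) therefore exists and the infimum (3) is attained.

Iteration of the eigenvalue equation puts each eigenvector of $\hat H$ in the domain of every power of $\hat H_{EM}$. This justifies the commutators used below. The same holds for $\hat H_\nu$, since the counterterm only changes the frequencies of finitely many oscillators.

**Lattice sums.** Let $N_k$ be the number of $p\in S$ with $p+k\in S$. Comparison of sums with integrals gives

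$$c\Lambda^3V\le N\le C\Lambda^3V,\qquad \sum_{k\in K}|k|^r\le C\Lambda^rN\quad(r=1,-1,-2),\qquad \frac{N_k}{N}\ge1-\frac{C|k|}\Lambda. \tag{22}$$

For the last inequality, note that the points of $S$ not counted by $N_k$ lie in the shell $\Lambda-|k|<|p|\le\Lambda$.

**Bounds for the fermions.** If $h=\Pi h\Pi$ is Hermitian and traceless, then filling all its positive levels, or all its negative levels, shows that

$$\|d\Gamma(h)\|\le\tfrac12\operatorname{tr}|h|. \tag{23}$$

The operator $\hat H_D-v\cdot\hat P_D$ is a sum of $4N$ electron and positron number operators with coefficients $\varepsilon(p)-v\cdot p\in[0,3\Lambda]$. Therefore

$$0\le\hat H_D-v\cdot\hat P_D\le12\Lambda N. \tag{24}$$

The $\hat A_{k\lambda}$ commute with one another and with their adjoints, so $\hat A$ can be represented as multiplication by a classical field $A$. For $M=\Pi\,\alpha\cdot A\,\Pi$ we have $\operatorname{tr}M^2\le\operatorname{tr}\Pi A^2\Pi=4N\|A\|^2/V$. Also $\operatorname{tr}|M|\le(4N\operatorname{tr}M^2)^{1/2}$. From (23) it follows that

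$$\hat H_I\ge-\frac{2eN}{\sqrt V}\|\hat A\|=-\kappa\sqrt{2W}\,\|\hat A\|. \tag{25}$$

**Fermion trial states.** The matrix $\Theta=\alpha_1\alpha_2\alpha_3\beta$ is Hermitian and traceless, has square 1, and anticommutes with each $\alpha_i$ and with $\beta$. (This symmetry and the trace norm estimate above are also used on the lattice in [9].) Let $h=\Pi h\Pi$ be Hermitian and anticommute with $\Theta$. Then there is a neutral Slater determinant in which

$$\langle d\Gamma(h)\rangle=-\tfrac12\operatorname{tr}|h|,\qquad \langle\hat H_C\rangle\le Ce^2\Lambda N. \tag{26}$$

To construct it, use a basis in which $\Theta=\operatorname{diag}(1,-1)$, with blocks of size $2N$. The upper right block of $h$ has a polar decomposition $T=J|T|$ with $J$ unitary. Write

$$h=\begin{pmatrix}0&T\\T^\dagger&0\end{pmatrix},\qquad \gamma=\frac12\begin{pmatrix}1&-J\\-J^\dagger&1\end{pmatrix}. \tag{27}$$

Then $\gamma$ is a projection of rank $2N$, and $\operatorname{tr}h\gamma=-\operatorname{tr}|T|=-\frac12\operatorname{tr}|h|$. Fill the range of $\gamma$.

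For $k\neq0$, the operator $B=\Pi\mathrm e^{-ik\cdot x}\Pi$ is traceless and commutes with $\Theta$. Since $\Theta\gamma\Theta=1-\gamma$, we get $\operatorname{tr}\gamma B=\frac12\operatorname{tr}B=0$. Wick's theorem gives

$$\langle\hat\rho_k^\dagger\hat\rho_k\rangle=|\operatorname{tr}\gamma B|^2+\operatorname{tr}\gamma B^\dagger(1-\gamma)B\le2N.$$

Together with (22), this proves (26).

**A bound for the photons.** Define

$$\omega_v(k)^2=k^2-(v\cdot k)^2=\omega_+\omega_-,\qquad \omega_\pm=|k|\mp v\cdot k. \tag{28}$$

The triangle and Schwarz inequalities give, for any vector $\Psi$ of finite photon energy,

$$2|k|\,\|\hat A_{k\lambda}\Psi\|^2\le\left(\frac1{\omega_+}+\frac1{\omega_-}\right)\left(\omega_+\|\hat a_{k\lambda}\Psi\|^2+\omega_-\|\hat a_{-k\lambda}^\dagger\Psi\|^2\right). \tag{29}$$

The first factor on the right equals $2|k|/\omega_v(k)^2$. Use $\hat a\hat a^\dagger=\hat a^\dagger\hat a+1$ and sum over $k\in K$ and $\lambda$. The modes outside $K$ make a nonnegative contribution to $\hat H_{EM}-v\cdot\hat P_{EM}$, so

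$$\hat H_{EM}-v\cdot\hat P_{EM}\ge\frac12\sum_{k\in K,\lambda}\omega_v(k)^2\hat A_{k\lambda}^\dagger\hat A_{k\lambda}-Z,\qquad Z=\sum_{k\in K}|k|\le C\Lambda N. \tag{30}$$

**Photon trial states.** For $k\in K$ introduce the circularly polarized wave

$$n_k(x)=\xi_{k1}\cos(k\cdot x)+\xi_{k2}\sin(k\cdot x),\qquad |n_k(x)|=1. \tag{31}$$

Let $A_{q\lambda}$, $q=\pm k$, be the coefficients of $s\,n_k$ in the expansion (9). Take the coherent state in which $\hat a_{q\lambda}$ has eigenvalue $(|q|+v\cdot q)A_{q\lambda}/\sqrt{2|q|}$, with all other modes empty. The terms odd in $q$ cancel, and we obtain

$$\langle\hat A\rangle=s\,n_k,\qquad \langle\hat H_{EM}-v\cdot\hat P_{EM}\rangle=\tfrac12\omega_v(k)^2s^2V,\qquad \langle\|\hat A\|^2\rangle=s^2V+\sum_{q\in K}\frac1{|q|}. \tag{32}$$

**Double commutators.** We use the method of Feynman's bound for excitations in liquid helium [10]. In a normalized eigenstate of energy $E$,

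$$\langle \hat X^\dagger(\hat H-E)\hat X\rangle+\langle \hat X(\hat H-E)\hat X^\dagger\rangle=\langle[\hat X^\dagger,[\hat H,\hat X]]\rangle. \tag{33}$$

For $\hat X=\hat A_{k\lambda}$ the double commutator equals 1. Suppose that all ground states have zero momentum. Acting on one of them, $\hat X$ and $\hat X^\dagger$ produce vectors of equal norm with momenta $-k$ and $k$. The function $E(P)$ is invariant under the rotations of the cube and under parity, so $E(-k)=E(k)$. Hence

$$2\,(E(k)-E_0)\,\langle\hat A_{k\lambda}^\dagger\hat A_{k\lambda}\rangle\le1. \tag{34}$$

Use $E(k)-E_0\ge c_*|k|$ and sum over modes to obtain

$$c_*\langle\|\hat A\|^2\rangle\le\sum_{k\in K}\frac1{|k|}\le C\Lambda^2V. \tag{35}$$

If some ground state has nonzero momentum, then $c_*=0$ and (35) is still true. The counterterm commutes with $\hat A_{k\lambda}$, so (35) also holds for $\hat H_\nu$.

Next apply (33), for $\hat H$, to a lowest eigenstate of momentum $q$. Put $\Delta=E(q)-E_0$ and $\hat X=\hat a_{k\lambda}^\dagger$, where $k\neq0$ is arbitrary. The double commutator equals $|k|$. With $\bar n=\langle\hat a_{k\lambda}^\dagger\hat a_{k\lambda}\rangle$, the second term of (33) is at least $-\Delta\bar n$, and $\langle \hat X^\dagger \hat X\rangle=1+\bar n$. Therefore

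$$E(q+k)-E(q)\le\frac{|k|+\Delta\bar n}{1+\bar n}\le|k|\qquad\text{whenever }\Delta\le\kappa. \tag{36}$$

## 4. Evaluation of the energy-momentum

**Proof of Theorem 1.** Combine (24), (25), (30) and $\hat H_C\ge0$ to obtain

$$\hat H-v\cdot\hat P\ge\frac12\sum_{k\in K,\lambda}\omega_v(k)^2\hat A_{k\lambda}^\dagger\hat A_{k\lambda}-\kappa\sqrt{2W}\,\|\hat A\|-Z. \tag{37}$$

Since $\omega_v(k)^2\ge\kappa^2\sigma(v)$, minimization over $\|A\|$ yields

$$F(v)\ge-\frac W{\sigma(v)}-Z. \tag{38}$$

For an upper bound, let $k\in K$ and $M=\Pi\,\alpha\cdot n_k\,\Pi$. Each of the two Fourier coefficients of $n_k$ has squared length $1/2$, so $\operatorname{tr}M^2=4N_k$. Since $|n_k|=1$, we have $\|M\|\le1$, and hence $\operatorname{tr}|M|\ge4N_k$.

Take the product of the state (26), with $h=-M$, and the coherent state (32), with $s\ge0$. By (24),

$$F(v)\le\tfrac12\omega_v(k)^2s^2V-2esN_k+C(1+e^2)\Lambda N.$$

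The best choice of $s$ gives

$$F(v)\le-W\,\frac{\kappa^2}{\omega_v(k)^2}\left(\frac{N_k}N\right)^2+C(1+e^2)\Lambda N. \tag{39}$$

If $|k|>2\Lambda$, then $N_k=0$ and (39) follows from the case $s=0$. So (39) holds for every $k\ne0$.

To prove (a), take $k=(0,0,\kappa)$ and $v=(0,0,u)$. Then $N_k>0$ and $\omega_v(k)^2=\kappa^2(1-u^2)$, so $F(v)\to-\infty$ as $u\to1$. An eigenstate that attains $F(v)$ has $E_n-|P_n|\le F(v)$. Since $E_n\ge E_0$, the momenta of these states diverge. For any constant $E'$ they eventually satisfy $|E_n-E'|<|P_n|$.

To prove (b), take $k=\kappa\ell$, where $\ell$ attains $\sigma(v)$. Then $(1-v^2)\ell^2\le\sigma(v)\le1$, and (22) gives

$$\left(\frac{N_k}N\right)^2\ge1-\frac{C\kappa}{\Lambda\sqrt{1-v^2}},\qquad (1+e^2)\Lambda N\le C\eta W.$$

Thus (38) and (39) imply (12).

To prove (c), note that an eigenstate that attains $F(v)$ satisfies, for all $|v'|<1$,

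$$(v'-v)\cdot P_n\le F(v)-F(v'). \tag{40}$$

At $v=(0,0,u)$ the minimum in (11) is attained only at $\ell=(0,0,\pm1)$. Hence $\sigma(v')=1-v_3'^2$ for $v'$ near $v$. Divide (40) by $W$ and let $\eta\to0$, using (12). Then let $v'$ approach $v$ from both sides along each axis. It follows that $P_n/W$ tends to the gradient of $(1-v_3'^2)^{-1}$ at $v$. This is the second limit in (13). The first follows from $E_n-E_0=F(v)+v\cdot P_n-F(0)$. ∎

**Proof of Theorem 2.** If a ground state has nonzero momentum, then $c_*=0$ and we are done. Assume that all ground states have zero momentum. At $v=0$, (37) can be written

$$\hat H+W+Z\ge\frac12\sum_{k\in K,\lambda}(k^2-\kappa^2)\hat A_{k\lambda}^\dagger\hat A_{k\lambda}+\frac12\left(\kappa\|\hat A\|-\sqrt{2W}\right)^2. \tag{41}$$

By (12), the ground state expectation of the left side is at most $C\eta W$. Both terms on the right are nonnegative. The second term gives $\kappa^2\langle\|\hat A\|^2\rangle\ge2W(1-C\sqrt\eta)$. The first shows that the modes with $k^2\ge2\kappa^2$ contribute at most $C\eta W$ to this quantity. There remain twelve modes $(k,\lambda)$ with $|k|=\kappa$, and one of them must satisfy

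$$\langle\hat A_{k\lambda}^\dagger\hat A_{k\lambda}\rangle\ge(1-C\sqrt\eta)\frac W{6\kappa^2}. \tag{42}$$

By (34) and cubic symmetry, all six momenta $q$ with $|q|=\kappa$ have

$$\Delta=E(q)-E_0\le(3+C\sqrt\eta)\,\kappa^2/W.$$

This proves (14). Since $\kappa/W\le C\eta$, we can choose $\eta_0$ so that $\Delta<\kappa/(2\sqrt3)$.

Now let $P\ne0$, and let $P_i$ be its component of largest magnitude. Let $q$ have length $\kappa$ and point along that axis, with the sign of $P_i$. Because $|P_i|\ge\kappa$ and $|P_i|\ge|P|/\sqrt3$,

$$|P-q|^2\le P^2-\kappa|P_i|\le\left(|P|-\frac{\kappa}{2\sqrt3}\right)^2.$$

From (36), or directly if $P=q$, we obtain $E(P)-E_0\le\Delta+|P-q|<|P|$. ∎

**Proof of Theorem 3.** Fix $e$, $m$ and $L$, and let $\Lambda\to\infty$. Let $P_0$ be the momentum of a ground state. Apply (38) with $v$ parallel to $P_0$ and $|v|=u$. This gives

$$u|P_0|\le E_0+\frac{W}{1-u^2}+Z.$$

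Thus $\limsup|P_0|/W\le u/(1-u^2)$ for every $0<u<1$, so $P_0=o(W)$. By (36), each fixed lattice momentum $P$ satisfies

$$E(P)\le E_0+|P-P_0|=-W(1+o(1)). \tag{43}$$

An eigenstate of the cutoff theory becomes a vector of $\mathcal D$ if the modes with $|p|>\Lambda$ are left in the free vacuum. Normal ordered terms that contain such a mode have zero expectation. The normal ordered energy of this vector therefore differs from its cutoff energy only by the contractions in the cutoff Coulomb term.

By Wick's theorem, $\hat\rho_k^\dagger\hat\rho_k\,-:\!\hat\rho_k^\dagger\hat\rho_k\!:$ is a constant of size at most $CN$ plus an operator $d\Gamma(h)$ with $\|h\|\le2$. Its norm is at most $CN$. By (22), the two energies differ by at most $Ce^2\Lambda N=o(W)$. So the form $:\!\hat H\!:$ is unbounded below in every momentum sector of $\mathcal D$.

It is also unbounded above there, as is seen by adding photons of momenta $k$ and $P-k$ to the free vacuum. The values of a Hermitian form on unit vectors fill an interval. Hence every real $E$ occurs in every sector.

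Finally, write any $P\in\mathbb R^3$ as a finite convex combination $\sum t_jP_j$ of distinct lattice momenta. Choose unit vectors $\Psi_j$ of momentum $P_j$ and expected energy $E$. Different sectors have no cross terms, so $\sum\sqrt{t_j}\,\Psi_j$ has expectation value $(E,P)$. ∎

**Proof of Theorem 4.** Part (a) is proved in Appendices 1 and 2. Appendix 1 also shows that $U((1-\tau)\nu_c)\le-c\tau^2\Lambda^4$. Note that $c\Lambda^2\le\nu_c\le C\Lambda^2$.

Use a ground state of $\hat H_\nu$ as a trial state for $\hat H_{\nu_c}$. This gives

$$\tfrac12(\nu_c-\nu)\,e^2\langle\|\hat A\|^2\rangle\ge E_0(\nu_c)-E_0(\nu). \tag{44}$$

Divide by $V$ and use (19). In case (b) the lower limit of the right side is at least $(c\tau^2-Ce)\Lambda^4$. For $C_1$ large enough this is at least $\frac12c\tau^2\Lambda^4$, which proves the first bound in (20). The bound on $c_*(\nu)$ then follows from (35). It is less than 1 after a further increase of $C_1$.

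In case (c) the lower limit of the right side is at least $-Ce\Lambda^4$, and $\nu_c-\nu=-\tau\nu_c$. This gives (21). ∎

## 5. Discussion

The conclusion of [1] holds for the cutoff Hamiltonian without any assumption about the current, and the size of the effect is now known. The bounds (38) and (39) agree because a circularly polarized wave has constant magnitude. Such a wave asymptotically saturates (25) while using only the least costly photon mode.

The construction in [1] has $|P|$ of order $f^2$ and $P^2-E^2$ of order $|f|^3$, where $f$ is the amplitude of the added wave. At fixed cutoff this exponent is the best possible. Indeed, for $|P|\ge W$ take $v$ parallel to $P$ with $1-|v|=\sqrt{W/|P|}$. Then (38) shows that every expectation value obeys

$$E\ge|P|-2\sqrt{W|P|}-Z.$$

Theorem 3 shows that no restriction of this kind survives the removal of the cutoff.

These theorems concern the canonical Hamiltonian (5) and its modification (16). They do not show that renormalized, gauge invariant QED violates the spectrum condition. A momentum cutoff breaks gauge invariance, and $G(b)$ is the energy per unit volume that the cutoff Dirac sea gains from a constant vector potential. The value $\nu_c$ is exactly the one that cancels the quadratic part of this gain. The need for a field dependent term in the current goes back to Schwinger [11]. It is also known from linear response theory that omitting a diamagnetic term produces spurious photon condensation [12]. Theorem 4 establishes this picture with the quantized field and the Coulomb interaction included, and connects it to the spectrum condition.

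Two limitations remain. First, the threshold $\nu_c$ is shown to be sharp, as $e\to0$, for the energy density and for the condensate, but I have not proved that (2) holds above it. Second, the constant $C_1$ has not been evaluated, so Theorem 4(b) is not asserted at the physical value of $e$. Theorems 1 to 3 require no smallness of the charge.

### Appendix 1

This appendix treats the function $G$ and the upper bound in (19).

The function $G$ is radial and convex, with $G(0)=0$. It is twice continuously differentiable, since the second derivatives of $\varepsilon$ are locally integrable. The function $\nabla^2\varepsilon=2/\varepsilon+m^2/\varepsilon^3$ decreases with $|p|$. Its integral over a ball of radius $\Lambda$ is therefore largest when the ball is centered at the origin. With the divergence theorem this gives

$$\nabla^2G(b)=\frac2{(2\pi)^3}\oint_{|p|=\Lambda}\nabla\varepsilon(p+b)\cdot dS\le\nabla^2G(0)=3\nu_c. \tag{A1-1}$$

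For $|b|\le\Lambda/2$, the third derivatives of $\varepsilon(p+b)$ on this sphere are bounded by $C/\Lambda^2$. Since $\nabla^2G$ is even, it follows that $\nabla^2G(b)\ge3\nu_c-Cb^2$ there. Radial integration yields

$$G(b)\le\tfrac12\nu_cb^2\ \ \text{for all } b,\qquad G(b)\ge\tfrac12\nu_cb^2-C|b|^4\ \ \text{for }|b|\le\Lambda/2. \tag{A1-2}$$

The first inequality gives $U(\nu)=0$ for $\nu\ge\nu_c$. In the second, take $b^2$ to be a small numerical multiple of $\tau\Lambda^2$. This gives $U((1-\tau)\nu_c)\le-c\tau^2\Lambda^4$.

By convexity and (A1-1), the Hessian of $G$ is at most $3\nu_c$. Hence

$$G(b+q)\le G(b)+q\cdot\nabla G(b)+\tfrac32\nu_cq^2. \tag{A1-3}$$

Now let $b$ attain the minimum in (18). Put $k=(0,0,\kappa)$ and $h=\Pi(D-|b|\,\alpha\cdot n_k)\Pi$. We first show that

$$\lim_{L\to\infty}\frac{\operatorname{tr}|h|}{V}=4\int_{|p|\le\Lambda}\frac{d^3p}{(2\pi)^3}\,\varepsilon(p+b). \tag{A1-4}$$

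Each factor of $h$ changes the momentum by $0$ or $\pm k$. Fix an integer $r\ge0$. For $|p|\le\Lambda-r\kappa$, the diagonal $4\times4$ block of $h^r$ at $p$ is unaffected by $\Pi$. Replace $D$ by $\alpha\cdot p+\beta m$ at each intermediate momentum. This changes the block by $O(\kappa)$ and turns it into

$$\frac1V\int\big[\alpha\cdot(p-|b|\,n_k(x))+\beta m\big]^r dx.$$

The remaining momenta number $o(V)$. The matrix in brackets has eigenvalues $\pm\varepsilon(p-|b|n_k(x))$, each twice. After integration over $p$, the direction of $n_k(x)$ does not matter. Thus, for every even polynomial $f$,

$$\frac{\operatorname{tr}f(h)}V\to4\int_{|p|\le\Lambda}\frac{d^3p}{(2\pi)^3}\,f(\varepsilon(p+b)).$$

Both $\|h\|$ and $N/V$ are bounded as $L\to\infty$. Uniform approximation of the absolute value by even polynomials proves (A1-4).

Take the product of the state (26) for this $h$ and the coherent state (32) with $v=0$ and $s=|b|/e$. Its photon energy per unit volume is $\kappa^2b^2/(2e^2)$, which tends to zero. By (22), (26), (32) and (A1-4),

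$$\limsup\frac{E_0(\nu)}V\le-G(b)+\tfrac12\nu b^2+Ce^2(\Lambda^4+\nu\Lambda^2).$$

This is the upper bound in (19).

### Appendix 2

This appendix proves the lower bound in (19). The slowly varying part of the field is handled with coherent states, as in the semiclassical analysis of atoms [13].

Fix $\delta>0$. Let $Q$ be the set of lattice momenta in the cube $[-\delta,\delta]^3$, and define

$$g(x)=\frac1{\sqrt{|Q|V}}\sum_{q\in Q}\mathrm e^{iq\cdot x},\qquad w=g^2.$$

The function $g$ is real and even, and $\int w\,dx=1$. The Fourier coefficients of $w$ are $w_k=\int w\,\mathrm e^{-ik\cdot x}dx=|Q\cap(Q+k)|/|Q|$. Each edge of $Q$ contains at least $\delta/\kappa$ points, so

$$0\le1-w_k\le\sqrt3\,|k|/\delta. \tag{A2-1}$$

Drop $\hat H_C\ge0$ and write $\hat H_\nu\ge\hat H_1+\hat H_2$, where $*$ denotes convolution and

$$\hat H_1=\hat H_{EM}-e\,d\Gamma\big(\alpha\cdot(\hat A-w*\hat A)\big),$$

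$$\hat H_2=\hat H_D-e\,d\Gamma\big(\alpha\cdot(w*\hat A)\big)+\tfrac12\nu e^2\|\hat A\|^2.$$

First consider $\hat H_1$. Put $\hat j(x)=\hat\psi^\dagger(x)\alpha\hat\psi(x)$ and $\hat j_k=\int\hat j\,\mathrm e^{-ik\cdot x}dx$. Then

$$\hat H_1=\sum_{k\neq0,\lambda}\left(|k|\hat a_{k\lambda}^\dagger\hat a_{k\lambda}-\hat a_{k\lambda}^\dagger\hat Y_{k\lambda}-\hat Y_{k\lambda}^\dagger\hat a_{k\lambda}\right),\qquad \hat Y_{k\lambda}=\frac{e(1-w_k)}{\sqrt{2|k|V}}\,\xi_{k\lambda}\cdot\hat j_k.$$

Each component of $\hat j(x)$ has the form $d\Gamma(h)$ with $h$ traceless and $\operatorname{tr}|h|=4N/V$. By (23) its norm is at most $2N/V$. Complete the square, and use (A2-1) and Parseval's identity, to obtain

$$\hat H_1\ge-\sum_{k\neq0,\lambda}\frac{\hat Y_{k\lambda}^\dagger\hat Y_{k\lambda}}{|k|}\ge-\frac{3e^2}{2\delta^2}\int\hat j(x)^2dx\ge-\frac{18e^2N^2}{\delta^2V}. \tag{A2-2}$$

Next consider $\hat H_2$, which is a matrix valued function of the classical field $b(y)=eA(y)$. For each lattice momentum $p$ and point $y$, define the unit vector $g_{y,p}(x)=g(x-y)\mathrm e^{ip\cdot x}$. With $|p\rangle$ denoting a normalized plane wave,

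$$\frac1V\sum_p|g_{y,p}\rangle\langle g_{y,p}|=w(x-y),\qquad \frac1V\int|g_{y,p}\rangle\langle g_{y,p}|\,dy=\frac1{|Q|}\sum_{q\in Q}|p+q\rangle\langle p+q|.$$

The right side of the first identity is a multiplication operator in $x$. Since $Q=-Q$, these identities show that $h=\Pi(D-\alpha\cdot(w*b))\Pi$ is given by the finite sum

$$h=\frac1V\sum_p\int dy\;\Pi|g_{y,p}\rangle\langle g_{y,p}|\Pi\otimes\big[\alpha\cdot(p-b(y))+\beta m\big].$$

Here $\|\Pi g_{y,p}\|^2=|(p+Q)\cap S|/|Q|$. The triangle inequality for the trace norm gives

$$\operatorname{tr}|h|\le\frac4{V|Q|}\sum_{q\in Q}\sum_{p\in S}\int\varepsilon(p-q-b(y))\,dy. \tag{A2-3}$$

Define the even function $G_L(b)=\frac2V\sum_{p\in S}[\varepsilon(p+b)-\varepsilon(p)]$. From (6), (23) and (A2-3),

$$\frac{\hat H_2}V\ge\inf_{b\in\mathbb R^3}\left[\tfrac12\nu b^2-\frac1{|Q|}\sum_{q\in Q}G_L(b+q)\right]. \tag{A2-4}$$

Since $G_L(b)\le C\Lambda^3|b|$, the bracket is positive outside a ball whose radius does not depend on $L$. On bounded sets the Riemann sums $G_L$ converge uniformly to $G$. The average of (A1-3) over $Q$ gives

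$$\frac1{|Q|}\sum_{q\in Q}G(b+q)\le G(b)+\tfrac92\nu_c\delta^2.$$

Combine these facts with (A2-2), (A2-4) and $U(\nu)\le0$ to obtain

$$\liminf_{L\to\infty}\frac{E_0(\nu)}V\ge U(\nu)-C\Lambda^2\delta^2-\frac{Ce^2\Lambda^6}{\delta^2}.$$

The choice $\delta^2=e\Lambda^2$ gives the lower bound in (19).
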